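# Splitting Proofs for a Linear Deduction Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the cost of removing nested assumptions from proofs. Bonet and Buss showed that a nested deduction proof with $n$ lines can be turned into a Frege proof with $O(n\,\alpha(n))$ lines, where $\alpha$ is the inverse Ackermann function. We show that $O(n)$ lines suffice. Our construction splits a derivation into many small parts and replaces each part by the linear splitting formula known from interpolation. These formulas can be proved together, at a cost that depends on the boundaries of the parts and not on their contents. The simulation works for classical, intuitionistic and minimal logic, and for the predicate calculus. In particular, Frege systems linearly simulate tree-like natural deduction and the tree-like sequent calculus with cuts.

## 1 Introduction

Since the work of Gentzen and Fitch, proofs have commonly been written by opening an assumption, reasoning under it and discharging it. Frege systems, also called Hilbert-style calculi, have no such mechanism and rely on the deduction theorem instead. The textbook proof of that theorem multiplies the number of lines by a constant for each level of nesting. Carrying the open assumptions along as a conjunction gives a quadratic bound. In 1991, Bonet and Buss [2,3] reduced the bound to $O(n\,\alpha(n))$. To our knowledge, it has remained open since then whether the factor $\alpha(n)$ is needed.

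In this paper we remove the factor. The difficulty is that a line may be used far inside the scope in which it was derived. Bonet and Buss transport such lines by composing implications along the tree of scopes [4]. This approach cannot give a linear bound: even when the tree is a path, $\Omega(n\,\alpha(n))$ compositions are sometimes necessary [6].

We therefore split the derivation into many very small parts. For interpolation, Gleiss, Kovács and Suda [11] split a refutation into two parts and describe the contribution of one part by a nested formula in which each boundary formula occurs once. We describe each of our parts by such a formula. The resulting formulas are tautologies and have few different shapes, and we prove each shape only once. This step uses classical case distinctions, which we afterwards remove at linear cost.

**Contributions.**

- We show that the inferences inside sufficiently small parts of a classical derivation need not be paid for. Only the boundaries count (Theorem 9).
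- We prove that a nested deduction proof with $n$ lines yields a Frege proof with $O(n)$ lines (Theorem 17). This improves [3] and is optimal up to the constant.
- We obtain this bound for every Frege system containing minimal logic with $\to$ and $\land$. It extends to Gentzen's tree-like calculi and to first-order logic (Corollaries 18 and 19).

Section 2 fixes notation. Section 3 shows how to shorten a derivation using a splitting, and Section 4 constructs the splitting we need. Section 5 proves the simulation. We compare with earlier work in Section 6 and conclude in Section 7.

## 2 Preliminaries

**Formulas.** Our language contains $\to$ and $\land$ and possibly other connectives. We write $|F|$ for the number of occurrences of variables and connectives in $F$, and $\top$ for a fixed formula of the form $X\to X$. Logarithms are binary. By *minimal logic* we mean the calculus with modus ponens and the axiom schemata

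$$X\to(Y\to X),\qquad (X\to(Y\to Z))\to((X\to Y)\to(X\to Z)),$$

$$X\to(Y\to (X\land Y)),\qquad (X\land Y)\to X,\qquad (X\land Y)\to Y.$$

**Frege systems.** A *derivation* is a sequence of lines, each of which is a hypothesis or follows from earlier lines by an instance of a rule. A line may be used any number of times. The *length* of a derivation is its number of lines, and a *proof* is a derivation without hypotheses.

**Definition 1.** A *Frege system* $\mathcal H$ is a finite set of schematic rules $F_1,\dots,F_k\,/\,F$, with $k\ge0$, such that

1. modus ponens and the axioms of minimal logic are derivable in $\mathcal H$, and
2. for each rule, $F_1\to(\cdots\to(F_k\to F)\cdots)$ is provable in $\mathcal H$.

This covers the classical Frege systems of Cook and Reckhow [7] over our language, as well as the usual calculi for intuitionistic logic and for finitely axiomatised intermediate logics. We fix one such $\mathcal H$. Constants in $O$-notation may depend on it.

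We also use an auxiliary classical system $\mathcal K$ over the connectives $\to$ and $\bot$. It has modus ponens, the first two schemata above, and $((X\to\bot)\to\bot)\to X$. In $\mathcal K$, the connectives $\neg,\land,\lor,\leftrightarrow$ are the usual abbreviations. Every classically sound schematic rule is derivable in $\mathcal K$.

Derivations are closed under substitution, so an instance of a fixed derivable rule costs $O(1)$ lines. We call such an instance an *elementary step*. Only finitely many derivable rules are used in this paper.

**Lemma 2.** A tautology $\tau$ has a $\mathcal K$-proof of length $2^{O(|\tau|)}$.

**Proof.** For each assignment to the $k$ variables of $\tau$, let $\Lambda$ be the corresponding conjunction of literals. In $O(|\tau|)$ elementary steps, derive $\Lambda\to\varphi$ or $\Lambda\to\neg\varphi$ for each subformula $\varphi$, according to its value. This gives $\Lambda\to\tau$. Then remove the literals one variable at a time, in $O(2^k)$ steps. ∎

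**Nested deduction.** The following is the system of [3], which corresponds to Fitch-style natural deduction.

**Definition 3.** A *nested deduction proof* over $\mathcal H$ is a sequence of lines, written while maintaining a stack of open assumptions. An earlier line is *available* if no assumption that was on the stack just after that line was written has since been popped. Each new line is one of the following:

1. an assumption $A$, which is pushed;
2. the conclusion of a rule of $\mathcal H$ whose premises are available;
3. a formula $A\to B$, where $B$ is available and $A$ is the top assumption, which is popped.

The sequence proves $G$ if its last line is $G$ and the stack is then empty.

**Example 4.** Choose numbers $1\le i(j)\le j$ for $j=1,\dots,n$, and consider

$$y_1\to\Big(y_{i(1)}\land\big(y_2\to(y_{i(2)}\land\cdots(y_n\to y_{i(n)})\cdots)\big)\Big).$$

A nested deduction proof of length $O(n)$ pushes $y_1,\dots,y_n$ and then pops them one by one, using the available line $y_{i(j)}$ at level $j$. The direct translation into a Frege proof spends $j-i(j)$ steps on moving that line to level $j$.

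## 3 Short Derivations from Splittings

Throughout this section we work in $\mathcal K$. We first replace parts of a derivation by formulas describing their boundaries. We then show that many such formulas can be proved cheaply together.

### 3.1 Splitting derivations

The next definition is that of [11], with several parts in place of two.

**Definition 5.** Let $P$ be a derivation in which some lines are marked as *targets*. A *splitting function* assigns each line to one of the parts $0,1,\dots,r$, and every hypothesis to part $0$. We call part $0$ the *main part*. For $j\geq1$:

- $\mathrm{In}_j$ consists of the lines outside part $j$ that are premises of a line in part $j$.
- $\mathrm{Out}_j$ consists of the lines in part $j$ that are targets or are premises of a line outside part $j$.

Let $F_1,\dots,F_h$ be the lines of $\mathrm{In}_j\cup\mathrm{Out}_j$ in the order of $P$. Put $J_{h+1}=\top$ and

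$$J_i=\begin{cases}F_i\to J_{i+1}&\text{if }F_i\in\mathrm{In}_j,\\ F_i\land J_{i+1}&\text{if }F_i\in\mathrm{Out}_j.\end{cases}$$

The *linear splitting formula* of part $j$ is $I_j:=J_1$. We call the $J_i$ its *tails*.

The following two lemmas correspond to the two halves of the correctness proof in [11]. In the second we also keep track of length.

**Lemma 6.** Each $I_j$ is a tautology.

**Proof.** Suppose an assignment falsifies $I_j$. Unfolding the definition, we find a false line $F_i\in\mathrm{Out}_j$ such that all earlier lines of $\mathrm{In}_j$ are true. Part $j$ contains no hypothesis, so $F_i$ follows from these earlier lines by sound inferences. This is a contradiction. ∎

**Lemma 7.** Let the main part have $n_0$ lines. All targets can be derived from the hypotheses of $P$ and $I_1,\dots,I_r$ in $O(n_0+\sum_j|I_j|)$ lines.

**Proof.** We traverse $P$ in order and maintain two invariants. First, every line passed so far that belongs to the main part or to some $\mathrm{Out}_j$ has been derived. Second, for each $j$ we have derived the tail of $I_j$ that begins with the first boundary line of part $j$ not yet passed.

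Let $F$ be the next line.

- If $F$ is in the main part, each of its premises is in the main part or in some $\mathrm{Out}_j$. We repeat the inference, or copy the hypothesis.
- If $F\in\mathrm{Out}_j$, the current tail of $I_j$ is $F\land J$. We derive $F$ and $J$.
- Otherwise $F$ belongs to no boundary, and we skip it.

In the first two cases, consider also each $j'$ with $F\in\mathrm{In}_{j'}$. The current tail of $I_{j'}$ is $F\to J'$, and we derive $J'$.

This costs $O(1)$ for each line of the main part and each entry of a boundary. Every target is in the main part or in some $\mathrm{Out}_j$, so it is derived. ∎

### 3.2 Proving many splitting formulas at once

Frege systems have no substitution rule, so a proof of one instance of a tautology cannot simply be reused for another. We can, however, apply the proof to the *first false instance*. This device is known from the simulation of substitution by extension [8,14].

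**Lemma 8.** Let $\tau(q_1,\dots,q_k)$ have a proof of length $\ell$. Any $t$ substitution instances of $\tau$ can be proved together in $\ell+O(t\,|\tau|)$ lines.

**Proof.** Let the instances be $U_j=\tau(D^j)$ for $j=1,\dots,t$, where $D^j$ is a $k$-tuple of formulas. Define tuples $Z^j$ by $Z^t=D^t$ and

$$Z^j_i=(U_j\land Z^{j+1}_i)\lor(\neg U_j\land D^j_i)\qquad(j<t).$$

Substituting into the given proof yields $\tau(Z^1)$ in $\ell$ lines.

Suppose $j<t$ and we have derived $\tau(Z^j)$. For each subformula $\varphi$ of $\tau$, from the leaves upwards, derive

$$U_j\to\big(\varphi(Z^j)\leftrightarrow\varphi(Z^{j+1})\big)\quad\text{and}\quad\neg U_j\to\big(\varphi(Z^j)\leftrightarrow\varphi(D^j)\big).$$

For a variable or $\bot$, these are instances of fixed tautologies. For an implication, they follow by elementary steps from the formulas for its two sides. The cost is $O(|\tau|)$.

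Now take $\varphi=\tau$. The second formula and $\tau(Z^j)$ give $\neg U_j\to U_j$, and hence $U_j$. The first formula then gives $\tau(Z^{j+1})$. After $t-1$ rounds we have derived $U_1,\dots,U_{t-1}$ and $\tau(Z^t)$, which is $U_t$. ∎

**Theorem 9.** Let $P$ be a $\mathcal K$-derivation with a splitting function whose main part has $n_0$ lines. Suppose $|I_j|\le s$ for all $j$, where $s\ge2$. Then all targets can be derived from the hypotheses of $P$ in

$$O\Big(n_0+\sum_{j=1}^r|I_j|\Big)+s^{O(s)}$$

lines.

**Proof.** The *shape* of $I_j$ is obtained by renaming its variables to $q_1,q_2,\dots$ in order of first occurrence. There are $s^{O(s)}$ shapes of size at most $s$. Each shape that occurs is a tautology by Lemma 6, so it has a proof of length $2^{O(s)}$ by Lemma 2. Applying Lemma 8 once per shape proves all $I_j$ in $s^{O(s)}+O(\sum_j|I_j|)$ lines. Lemma 7 completes the derivation. ∎

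Note that the number of lines in parts $1,\dots,r$ does not appear in the bound.

## 4 Choosing the Splitting

We now turn to the derivations that arise from nested assumptions.

**Definition 10.** Let $T$ be a rooted forest with a variable $p_w$ for each node $w$. We write $w\Rightarrow v$ for $p_w\to p_v$. An *edge* is a formula $w\Rightarrow v$ where $v$ is the parent of $w$. A *request* is a formula $w\Rightarrow v$ where $v$ is a proper ancestor of $w$. Its *path* consists of the nodes from $w$ to $v$, both included. A *composition* is the elementary step from $w\Rightarrow u$ and $u\Rightarrow v$ to $w\Rightarrow v$.

Our task is to derive a given set of requests from the edges. The plan is to handle most of them in the main part, and to confine the others to tiny subtrees.

### 4.1 Cutting forests

The three lemmas of this subsection are standard in the study of range queries [1,4,16]. We prove them in the form we need.

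**Lemma 11.** Let $T$ be a forest with $N$ nodes and let $b\geq1$ be an integer. There is a set $M$ of at most $N/(b+1)$ nodes such that every tree of $T-M$ has at most $b$ nodes.

**Proof.** As long as possible, choose a lowest node whose remaining subtree has more than $b$ nodes. Put that node into $M$ and remove the subtree. Each round removes at least $b+1$ nodes. The trees of $T-M$ are the subtrees that hung below the chosen nodes and the trees left at the end. All of them have at most $b$ nodes. ∎

**Lemma 12.** For a tree with $N$ nodes, there is a preparation of at most $N\log N$ compositions after which every request needs at most one more composition.

**Proof.** We use induction, the case $N=1$ being trivial. For $N\geq2$, Lemma 11 with $b=\lfloor N/2\rfloor$ gives a single node $c$ whose removal leaves trees with at most $N/2$ nodes.

Derive $w\Rightarrow c$ for all proper descendants $w$ of $c$, and $c\Rightarrow v$ for all proper ancestors $v$, working outwards from $c$. This takes at most $N$ compositions and deals with the requests whose path contains $c$. Every other request lies within one of the smaller trees. The total is at most $N+N\log(N/2)=N\log N$. ∎

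**Lemma 13.** Let $T$ be a forest with $N$ nodes whose trees have at most $\beta\ge2$ nodes each, and let $b=\lceil\log\beta\rceil$. There is a set $M$ of nodes such that

1. every tree of $T-M$ has at most $b$ nodes, and
2. after a preparation of at most $3N$ compositions, every request whose path meets $M$ needs at most three more.

**Proof.** Take $M$ from Lemma 11. Let $\mathrm{up}(w)$ be the nearest proper ancestor of $w$ in $M$, if there is one. The preparation has three stages.

- (a) Working down from the roots, derive $w\Rightarrow\mathrm{up}(w)$ whenever $\mathrm{up}(w)$ exists. This takes at most one composition per node.
- (b) For each $u\in M$, derive $u\Rightarrow v$ for all ancestors $v$ met before the next node of $M$. These ancestors lie in one tree of $T-M$, so the total cost is at most $b|M|\le N$.
- (c) Regard $M$ as a forest with parent function $\mathrm{up}$. Its edges were derived in (a). Apply Lemma 12 to each of its trees, at total cost at most $|M|\log\beta\le N$.

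Now let the path of $w\Rightarrow v$ meet $M$. Let $w'$ be the lowest and $v'$ the highest node of $M$ on it. Omitting links between equal nodes, we have $w\Rightarrow w'$ from (a) and $v'\Rightarrow v$ from (b). Stage (c) gives $w'\Rightarrow v'$ with at most one composition. Two more compositions join the pieces. ∎

### 4.2 Derivations of linear length

**Theorem 14.** In a forest with $N$ nodes, any $m$ requests can be derived from the edges by a $\mathcal K$-derivation of length $O(N+m)$.

**Proof.** We may assume that $N\ge4$, that the requests are distinct, and that none is an edge. Apply Lemma 13 to $T$ with $\beta=N$, obtaining $M_1$. Apply it again to $T-M_1$ with $\beta=\lceil\log N\rceil$, obtaining $M_2$. Every tree of $T-M_1-M_2$ has at most $b=\lceil\log\lceil\log N\rceil\rceil$ nodes.

We build a derivation $P$, with the requests as targets, and split it as follows.

- The main part contains the edges, both preparations, and the derivations of the requests whose paths meet $M_1\cup M_2$. By Lemma 13 it has $O(N+m)$ lines.
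- Each remaining request lies within a tree $W$ of $T-M_1-M_2$. We derive it by composing the edges on its path. All lines derived in this way for $W$ form one part.

Let $m_W$ be the number of requests handled in the part of $W$. The in-lines of that part are edges of $W$, and its out-lines are those $m_W$ requests. Each of these formulas has size three, so

$$|I_W|=O(|W|+m_W).$$

Hence $\sum_W|I_W|=O(N+m)$. Since $m_W\le b^2$, we also have $|I_W|\le s$ for some $s=O(b^2)$. As $b=O(\log\log N)$, it follows that $s^{O(s)}=N^{o(1)}$. Theorem 9 now gives the bound. ∎

The linear size of the splitting formula is essential here. A formula listing the dependencies of each out-line separately could spend about $|W|$ symbols on every request. The procedure is collected in Algorithm 1.

> **Algorithm 1** Derive-requests
>
> 1. Cut the forest twice using Lemma 13.
> 2. Derive by composition the requests that meet a cut node.
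> 3. Form the linear splitting formula of each remaining tree.
> 4. Prove these formulas, one shape at a time, using Lemma 8.
> 5. Read off the remaining requests using Lemma 7.

## 5 Eliminating Nested Assumptions

### 5.1 From classical to minimal logic

Lemma 8 distinguishes cases on whether $U_j$ is true, which $\mathcal H$ may be unable to do. We first apply Kolmogorov's negative translation [13], with an arbitrary formula $\Theta$ in place of $\bot$ as in Friedman's translation [9].

Write ${\sim}X$ for $X\to\Theta$, and choose a formula $C_p$ for each variable $p$. For a formula $\varphi$ of $\mathcal K$, define $\varphi^*={\sim}{\sim}\varphi'$, where

$$p'=C_p,\qquad\bot'=\Theta,\qquad(\varphi\to\psi)'=\varphi^*\to\psi^*.$$

**Lemma 15.** A $\mathcal K$-derivation of length $\ell$ yields an $\mathcal H$-derivation of length $O(\ell)$ that contains the translation of each line. Its hypotheses are the translations of the original hypotheses.

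**Proof.** Call $X$ *stable* if minimal logic proves ${\sim}{\sim}X\to X$. The formula $\Theta$ is stable, and $X\to Y$ is stable whenever $Y$ is. In particular, every ${\sim}X$ is stable.

Consider a schema $\varphi(q_1,\dots,q_k)$, and translate it with $q_i^*={\sim}{\sim}y_i$, treating the $y_i$ and $\Theta$ as variables. By induction on $\varphi$, the result is equivalent in minimal logic to the stable formula obtained from $\varphi({\sim}{\sim}y_1,\dots,{\sim}{\sim}y_k)$ by writing $\Theta$ for $\bot$. Up to this equivalence, modus ponens and the first two axioms of $\mathcal K$ translate into instances of themselves. The third axiom translates into the stability of ${\sim}{\sim}y_1$.

We thus have four fixed rules derivable in minimal logic. Every translated formula has the form ${\sim}{\sim}X$, so every translated inference is an instance of one of them. ∎

The usual choice of $\Theta$ is the single formula one wants to prove. We need many conclusions, and cannot afford a separate translation for each. We therefore take their conjunction and recover them by an induction along their order.

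**Theorem 16.** Let $T$ be a forest with $N$ nodes, each node $w$ carrying a formula $C_w$. Take as hypotheses the formulas $C_w\to C_u$, where $u$ is the parent of $w$. Then any $m$ formulas $C_w\to C_v$, where $v$ is a proper ancestor of $w$, can be derived in $\mathcal H$ in $O(N+m)$ lines.

**Proof.** List the wanted formulas as $Q_i=(X_i\to Y_i)$ for $i=1,\dots,m$. Put

$$\Theta_0=\top,\qquad\Theta_i=\Theta_{i-1}\land Q_i,\qquad\Theta=\Theta_m.$$

Translate the derivation of Theorem 14 by Lemma 15, with this $\Theta$ and with $C_{p_w}=C_w$.

The translation of an edge is ${\sim}{\sim}({\sim}{\sim}C_w\to{\sim}{\sim}C_u)$, which follows from $C_w\to C_u$ by an elementary step. The translation of the $i$-th request is ${\sim}{\sim}({\sim}{\sim}X_i\to{\sim}{\sim}Y_i)$. One elementary step turns it into

$$X_i\to((Y_i\to\Theta)\to\Theta).\tag{1}$$

Descending from $i=m$, we also derive $\Theta\to\Theta_i$ and

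$$\Theta\to Q_i\tag{2}$$

for all $i$, in $O(m)$ steps.

We next use the rule

$$\frac{(E\land(X\to Y))\to\Theta\qquad X\to((Y\to\Theta)\to\Theta)\qquad\Theta\to(X\to Y)}{E\to\Theta}.\tag{3}$$

To see that (3) is derivable in minimal logic, assume $E$. By the first premise, it suffices to prove $X\to Y$, so assume $X$. If $Y$ holds, then $X\to Y$ holds, and the first premise gives $\Theta$. This proves $Y\to\Theta$. The second premise now gives $\Theta$, and the third gives $Y$, as required.

Start from $\Theta_m\to\Theta$, which is trivial. Given $\Theta_i\to\Theta$, rule (3) with $E=\Theta_{i-1}$ and premises (1) and (2) yields $\Theta_{i-1}\to\Theta$. After $m$ elementary steps we have $\top\to\Theta$, and hence $\Theta$. By (2) we obtain every $Q_i$. ∎

### 5.2 The simulation

The remaining reduction is due to Bonet and Buss [3].

**Theorem 17.** If $G$ has a nested deduction proof of length $n$ over $\mathcal H$, then $G$ has an $\mathcal H$-proof of length $O(n)$.

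**Proof.** The *scope tree* has a root $\rho$, representing the empty stack, and one node $w$ for each assumption line $A_w$. The parent of $w$ is the node on top of the stack when $A_w$ is pushed. The *scope* of a line is the node on top of the stack just after the line is written. If $w$ is on top of the stack, every available line has scope $w$ or an ancestor of $w$.

Put $C_\rho=\top$, and $C_w=C_u\land A_w$ if $u$ is the parent of $w$. Each formula $C_w\to C_u$ is provable in one elementary step. Whenever a line of scope $v\neq w$ is used while $w$ is on top of the stack, record the formula $C_w\to C_v$. The tree has at most $n+1$ nodes, and $O(n)$ formulas are recorded. By Theorem 16, all of them can be proved in $O(n)$ lines.

We now go through the given proof and derive $C_w\to F$ for each line $F$ of scope $w$. If a line $B$ of scope $v$ is used under $w$, we first obtain $C_w\to B$ from $C_v\to B$ and the recorded implication. Each case of Definition 3 then takes one elementary step.

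1. For an assumption, the required formula is $(C_u\land A_w)\to A_w$.
2. For a rule $F_1,\dots,F_k\,/\,F$, we pass from the formulas $C_w\to F_i$ to $C_w\to F$. This is derivable by the two conditions of Definition 1.
3. When $A_w$ is popped, we pass from $(C_u\land A_w)\to B$ to $C_u\to(A_w\to B)$.

The last line gives $\top\to G$, and hence $G$. ∎

Every $\mathcal H$-proof is a nested deduction proof, so the shortest proofs in the two systems have the same length up to a constant factor.

The construction also keeps the number of symbols polynomial in that of the given proof. Each of the recursively defined formulas $J_i$, $Z^j_i$, $\Theta_i$ and $C_w$ contains its predecessor only once, and the translation $\varphi^*$ increases size by a polynomial factor.

**Corollary 18.** Let $\mathcal H$ be a classical Frege system or the usual Hilbert calculus for intuitionistic propositional logic. Suppose $G$ has a tree-like proof with $n$ inferences in natural deduction, or in the sequent calculus with cuts, for the same logic and language. Then $G$ has an $\mathcal H$-proof of length $O(n)$.

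**Proof.** It suffices to construct a nested deduction proof of length $O(n)$. For classical logic this is done in [3]. The following argument covers both logics.

Each node of the proof tree poses a task: make a formula $B$ available, given that the formulas in a set $\Gamma$ are available. In natural deduction, $B$ labels the node and $\Gamma$ consists of its open assumptions. An intuitionistic sequent $\Gamma\vdash B$ is read in the same way, with $\bot$ for an empty succedent. A classical sequent $\Gamma\vdash\Delta$ is read as $\Gamma,\neg\Delta\vdash\bot$.

To solve the task of a conclusion, treat its premises in turn. For each premise, push the at most two formulas that the rule adds to the given ones, solve the task of the premise, and pop them again. The required formula follows by an elementary step from the resulting lines and, where needed, the principal formula. Leaves cost $O(1)$, and each node is visited once. For the classical end-sequent $\vdash G$, begin by pushing $\neg G$, and finish by popping it and inferring $G$. ∎

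For first-order logic, extend $\mathcal H$ by any set of axioms, such as quantifier, equality and theory axioms, and by the rules

$$\frac{B\to F}{B\to\forall x\,F}\qquad\qquad\frac{F\to B}{(\exists x\,F)\to B}$$

where $x$ is not free in $B$. In a nested deduction proof, $x$ must also not be free in any open assumption.

**Corollary 19.** Theorem 17 holds for these first-order calculi.

**Proof.** Choose $\top$ closed. Theorem 16 applies to arbitrary formulas $C_w$, so only the new inferences need attention. An axiom $F$ gives $C_w\to F$ at once. When a quantifier rule is applied in scope $w$, its variable is not free in $C_w$. For the first rule, rewrite $C_w\to(B\to F)$ as $(C_w\land B)\to F$. For the second, rewrite $C_w\to(F\to B)$ as $F\to(C_w\to B)$. In both cases, apply the rule and rewrite back. ∎

## 6 Discussion and Related Work

The closest work is that of Bonet and Buss [2,3,4]. They introduced nested deduction Frege systems and reduced their simulation to the problem of Definition 10, which they call the serial transitive closure problem. They solved it with $O((N+m)\,\alpha(N))$ compositions. We know of no later improvement of their simulation.

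A derivation by compositions on a path is a computation of interval sums in a semigroup. The lower bound of Chazelle and Rosenberg [6] therefore rules out a linear solution of that kind. Theorem 14 escapes it because Lemma 8 reasons about formulas that mix variables from unrelated parts of the forest.

Splitting functions and the linear splitting formula come from Gleiss, Kovács and Suda [11]. There, the splitting is chosen so that the boundary uses only shared symbols and the interpolant is small. Here, it is chosen so that the boundaries are small enough for their shapes to repeat. Both applications rely on a part being described by a formula whose size is linear in its boundary.

Treating tiny subproblems once per isomorphism type is a familiar way of removing inverse Ackermann factors from algorithms. It is used by Gabow and Tarjan [10] and by Buchsbaum et al. [5]. An algorithm can copy an answer from one subproblem to another, whereas a Frege proof needs a derivation for each. Lemma 8 supplies these derivations by the selection argument of Dowd [8] and of Krajíček and Pudlák [14].

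That argument does not extend to intuitionistic logic in general: Jeřábek [12] showed that substitution gives an exponential speed-up over extension there, using the lower bound method of Hrubeš [15]. Theorem 16 succeeds because the hypotheses and conclusions of the classical derivation are implications between variables. Rule (3) then recovers all conclusions from a single negative translation.

Two cases are not covered by our results. The first is the dag-like sequent calculus and the related general deduction systems of [3], in which assumptions need not be nested and for which [3] gives a quadratic simulation. The second is the purely implicational fragment of intuitionistic logic, since we use conjunction to represent scopes.

## 7 Conclusion

We showed that nested assumptions can be eliminated with only a constant-factor increase in the number of lines, in classical, intuitionistic and minimal logic, both propositional and first-order. The proof replaces small parts of a derivation by their linear splitting formulas and proves formulas of the same shape together. This removes the inverse Ackermann factor from the simulation of Bonet and Buss and gives the optimal bound.
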